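\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title[Exact conditions for chessboard bisections]{Exact conditions for bisecting masses with families of parallel hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hubard and Sober\'on showed that families of parallel hyperplanes, with normals in prescribed subspaces, bisect as many masses as they have degrees of freedom whenever a certain integer is odd. We replace their hypothesis by one that is necessary and sufficient for all values of the parameters: the nonvanishing of a twisted Euler class. Under a mild assumption on the subspaces we turn it into a numerical criterion.

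It follows that Langerman's conjecture on bisections by $n\ge2$ hyperplanes holds exactly when the dimension is a power of two. The conjecture of Sober\'on and Takahashi on $k$ parallel hyperplanes in $\rr^d$ holds exactly when the Stirling number $S(d+k-1,k)$ is odd. The parity hypothesis is not necessary in general, and we find infinitely many optimal bisection theorems in which it fails.

We also prove that, for large $d$, the number of masses in $\rr^d$ that two hyperplanes can always bisect is the embedding dimension of $\rr\pp^d$.
\end{abstract}

\maketitle

\section{Introduction}

A finite set of hyperplanes colors $\rr^d$ like a chessboard, with a change of color at each hyperplane. Many mass partition theorems state that a coloring of a prescribed kind halves several given masses at once \cite{RS}. One hyperplane gives the ham sandwich theorem, and points on a line give the theorem of Hobby and Rice \cite{HR}.

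Three extensions have received particular attention. Karasev, Rold\'an-Pensado and Sober\'on \cite{KRS} studied hyperplanes with fixed directions. Langerman conjectured that $n$ arbitrary hyperplanes bisect any $dn$ masses in $\rr^d$ \cite{BPS}, and Hubard and Karasev \cite{HK} proved this when $d$ is a power of two; see also \cite{BBKK}. Sober\'on and Takahashi \cite{ST} conjectured that $k$ parallel hyperplanes bisect any $d+k-1$ masses, and proved the case $k=2$. Hubard and Sober\'on \cite{HS} placed these results in a single theorem with a parity hypothesis, and asked whether that hypothesis is necessary. For parallel hyperplanes, Sadovek and Sober\'on \cite{SS} met the same condition by another method and suggested that it might be.

Topological proofs of such theorems show that an equivariant map cannot exist. When the map does exist one usually learns nothing, since it need not come from masses. We show that in this problem the map can always be replaced by one that does.

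\subsection{Our results}

A \textbf{mass} is a finite measure on $\rr^d$ that is absolutely continuous with respect to Lebesgue measure. A \textbf{pattern} is a list $\cD=((L_1,k_1),\dots,(L_n,k_n))$ of nonzero subspaces $L_i\subseteq\rr^d$ and positive integers $k_i$. Its \textbf{colorings} are the functions
\begin{equation}\label{eq:coloring}
x(u)=\varepsilon\prod_{i=1}^n\prod_{j=1}^{k_i}\sgn\bigl(\langle v_i,u\rangle-t_{ij}\bigr),
\end{equation}
where $\varepsilon=\pm1$, each $v_i$ is a unit vector of $L_i$, and $t_{ij}\in[-\infty,\infty]$. As in \cite{HS}, hyperplanes may lie at infinity. The coloring $x$ \textbf{bisects} $\mu$ if $\int x\,d\mu=0$. Two pairs with the same line $L_i=L_j$ can be merged without changing the colorings, so \emph{we always assume that no line occurs twice in a pattern.}

Put $l_i=\dim L_i$, $m_i=l_i+k_i-1$ and $M=\sum m_i$. We call $\cD$ \textbf{bisecting} if any $M$ masses are simultaneously bisected by one of its colorings. Small balls around generic points show that $M+1$ is never possible. Let $G$ be the group of permutations of the indices that preserve the list $\cD$, and let
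\[
N=N(\cD)=\frac1{|G|}\binom{M}{m_1,\dots,m_n}\prod_{i=1}^nS(m_i,k_i),
\]
where $S(m,k)$ is the Stirling number of the second kind.

The main theorem of \cite{HS} says that $\cD$ is bisecting if $N$ is odd. Counterexamples with $N$ even were known for fixed directions when at least two of the $k_i$ are odd \cite{KRS,HS}, and for two planes in $\rr^3$, by a computer verification \cite{HS}.

Let $X$ be the space of colorings of $\cD$, with the topology of $L^1_{\rm loc}(\rr^d)$. It is a compact polyhedron of dimension $M$ with the free involution $x\mapsto-x$. Let $Y=X/\pm$, and let $e$ be the Euler class, with twisted integer coefficients, of the line bundle of the double cover $X\to Y$.

\begin{theorem}\label{thm:main}
For every pattern $\cD$ the following are equivalent.
\begin{enumerate}
\item[(i)] The pattern $\cD$ is bisecting.
\item[(ii)] There is no continuous odd map $X\to S^{M-1}$.
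\item[(iii)] The class $e^M$ is nonzero.
\end{enumerate}
\end{theorem}

The parity of $N$ is the value of $e^M$ on one cycle modulo $2$, and the class may survive when this value is zero. To say when it does, we need three definitions.
\begin{itemize}
\item The pattern $\cD_i$ is obtained from $\cD$ by lowering $k_i$ by one. The pair is deleted if $k_i=1$.
\item A pair $(L,k)$ with $\dim L=l$ is \textbf{even} if $l+k-1$ is even and, in addition, $l=1$ or $k=1$ or $k\equiv2\pmod4$.
\item The pattern $\cD$ is \textbf{tame} if $L_i\subseteq L_j$ with $i\ne j$ implies that $l_j\ge3$ and $(l_j,k_j)\ne(l_i+1,k_i)$.
\end{itemize}
For instance, $\cD$ is tame if none of its subspaces contains another, or if all of them equal $\rr^d$ with $d\ge3$.

\begin{theorem}\label{thm:numerical}
A pattern $\cD$ is bisecting if one of the following holds.
\begin{enumerate}
\item[(a)] $N(\cD)$ is odd.
\item[(b)] There is an index $i$ with $k_i\equiv3\pmod4$ such that $(L_i,k_i-1)$ occurs an odd number of times in $\cD$, all pairs of $\cD_i$ are even, and $N(\cD_i)$ is odd.
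\end{enumerate}
In case (b) the number $N(\cD)$ is even. A tame pattern is bisecting only if (a) or (b) holds.
\end{theorem}

The sufficiency of (a) is the theorem of \cite{HS}. Case (b) answers their question in the negative. For example, \emph{for every even $n$, any $4n+1$ masses in $\rr^3$ are bisected by $n-1$ pairs of parallel planes together with a triple of parallel planes.} The last assertion of the theorem settles the three problems above for all parameters.

\begin{corollary}\label{cor:three}
\leavevmode
\begin{enumerate}
\item Let $n\ge2$. Any $dn$ masses in $\rr^d$ can be bisected by at most $n$ hyperplanes if and only if $d$ is a power of two.
\item Any $d+k-1$ masses in $\rr^d$ can be bisected by at most $k$ parallel hyperplanes if and only if $S(d+k-1,k)$ is odd.
\item Let $L_1,\dots,L_n$ be distinct lines. Any $M=\sum k_i$ masses can be bisected using at most $k_i$ hyperplanes orthogonal to each $L_i$ if and only if $\binom{M}{k_1,\dots,k_n}$ is odd.
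\end{enumerate}
\end{corollary}

\begin{proof}
The positive statements are those of \cite{HK,HS,KRS}. In (2) and (3) the pattern is tame, and (b) fails because no subspace is repeated. In (1), suppose that $d$ is not a power of two. Then $d\ge3$, the pattern is tame, and (b) fails because all $k_i=1$. The number $N=\prod_{j=1}^n\binom{jd-1}{d-1}$ has the factor $\binom{2d-1}{d-1}$, which is even since $d$ and $d-1$ share a nonzero binary digit.
\end{proof}

Tameness cannot be removed from Theorem~\ref{thm:numerical}. The following pattern has $N=630$ and does not satisfy (b).

\begin{proposition}\label{prop:seven}
Any seven masses in the plane are bisected by a coloring given by two parallel lines and three further parallel lines.
\end{proposition}

For patterns that are not tame, Theorem~\ref{thm:main} reduces the problem to integer linear algebra on a triangulation of $Y$. We do not have a closed formula for the outcome.

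\subsection{Two hyperplanes}

Once Langerman's conjecture fails, one wants to know the correct number of masses. For two hyperplanes this turns out to be a classical problem of differential topology.

\begin{theorem}\label{thm:two}
Let $d\ge2$ and $2m\ge3(d+1)$. Any $m+1$ masses in $\rr^d$ can be bisected by at most two hyperplanes if and only if $\rr\pp^d$ has no smooth embedding in $\rr^m$.
\end{theorem}

Davis \cite{Da} proved that $\rr\pp^{2(j+\alpha(j)-1)}$ does not immerse in $\rr^{4j-2\alpha(j)}$, where $\alpha(j)$ is the number of ones in the binary expansion of $j$. So the embedding dimension of $\rr\pp^d$ is $2d-O(\log d)$. By Theorem~\ref{thm:two}, for all large $d$ it is exactly the largest number of masses that two hyperplanes always bisect. In comparison, projecting to a subspace and applying \cite{HK} gives $2^{\lfloor\log_2d\rfloor+1}$, which can be as small as $d+1$.

The relation between symmetric maps on $S^d\times S^d$ and embeddings of $\rr\pp^d$ is known; see Gonz\'alez and Landweber \cite{GL}. The new part of Theorem~\ref{thm:two} is its realization by masses.

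\subsection{Notation}

\begin{itemize}
\item $K=\sum k_i$ is the total number of hyperplanes.
\item For $\nu\in L^1(\rr^d)$ we write $\hat\nu(x)=\int x\nu$. This is an odd continuous function on $X$. We identify a mass with its density.
\item The \textbf{walls} of a coloring are the hyperplanes across which it changes sign. They determine it up to sign.
\item $\cZ_j$ is the local system $\zz$ on which the involution acts by $(-1)^j$. Thus $e^j\in H^j(Y;\cZ_j)$. The reduction of $e$ modulo $2$ is $w$.
\end{itemize}
Odd maps are always continuous. We use the standard facts on dimensions and triangulations of semialgebraic sets \cite{BCR}. A set of negative dimension is empty.

\subsection{Summary}

Section~\ref{sec:example} gives the smallest new counterexample explicitly. In Section~\ref{sec:proof} we start from an odd map $X\to\rr^M\setminus\{0\}$ and replace its coordinates, one at a time, by functions $\hat\nu$. Each coordinate matters only on the curve where the others vanish, and on a generic such curve the functions $\hat\nu$ approximate every odd function. A separate argument makes the densities positive. Section~\ref{sec:numerical} computes $e^M$, and Section~\ref{sec:two} treats two hyperplanes.

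Twisted Euler classes were used by Crabb to prove bisection theorems, as described in \cite{BBKK}. For the Gr\"unbaum--Hadwiger--Ramos problem, Sober\'on \cite{So} and Frick \cite{Fr} recently turned particular nonvanishing algebraic maps into counterexamples. The need for a positive element in the span of the test functions also arises in \cite{Fr}.

\section{Three parallel lines}\label{sec:example}

The first even case of the Sober\'on--Takahashi conjecture is $S(4,3)=6$. Here a nowhere zero map made of masses can be written down. The example is not used later.

\begin{proposition}
Let $\psi(z)=z(1+i|z|^2)$. The four masses on the unit disc of $\mathbb C$ with densities $1$, $|z|^2$, $2+\operatorname{Re}\psi$ and $2+\operatorname{Im}\psi$ cannot be bisected by three or fewer parallel lines.
\end{proposition}

\begin{proof}
Suppose that a coloring $x$ with normal $e^{i\vartheta}$ bisects them. Write $z=e^{i\vartheta}(t+is)$, so that $x$ depends only on $t$. On the chord with a given $t$, the averages of $1$, $|z|^2$ and $\psi$ are
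\[
1,\qquad \tfrac13(1+2t^2),\qquad e^{i\vartheta}\bigl(t+\tfrac i3\,t(1+2t^2)\bigr).
\]
Hence $\int_{-1}^1x(t)p(t)\sqrt{1-t^2}\,dt=0$ for every polynomial $p$ of degree at most three. This is impossible, as $x$ is the sign of a nonzero such polynomial.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We recall a fact from obstruction theory \cite[II.3]{tD}. A compact polyhedron of dimension at most $j$ with a free simplicial involution has an odd map to $S^{j-1}$ if and only if its class $e^j$ vanishes. Once we know that $X$ is such a polyhedron, this gives (ii)$\Leftrightarrow$(iii). Masses with no common bisector give a nowhere zero odd map $(\hat\mu_1,\dots,\hat\mu_M)$, so (ii) implies (i). The work lies in the converse.

\subsection{The space of colorings}

Let $\Delta^k=\{-\infty\le t_1\le\dots\le t_k\le\infty\}$, regarded as a simplex through $t\mapsto t/(1+|t|)$. Let $\mathbb S_i$ be the unit sphere of $L_i$ if $l_i\ge2$, and a single unit vector of $L_i$ if $l_i=1$. Formula \eqref{eq:coloring} defines a continuous surjection
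\[
\phi\colon Q=\{\pm1\}\times\prod_{i=1}^n(\mathbb S_i\times\Delta^{k_i})\longrightarrow X,\qquad \dim Q=M.
\]
The hyperplanes of a parameter $q\in Q$ are listed with multiplicity, and those with infinite offset are empty. For $l_i\ge2$, the $i$-th \textbf{flip} is the map
\[
(\varepsilon,v_i,t_{i1},\dots,t_{ik_i})\longmapsto((-1)^{k_i}\varepsilon,-v_i,-t_{ik_i},\dots,-t_{i1}).
\]
The flips and $G$ generate a finite group $\Gamma$ that acts on $Q$ and preserves $\phi$.

We call $q$, and also $\phi(q)$, \textbf{regular} if:
\begin{itemize}
\item its $K$ hyperplanes are finite and distinct, and no three contain a common flat of codimension two;
\item $v_i\ne\pm v_j$ for $i\ne j$;
\item $v_i\in L_j$ only when $L_i\subseteq L_j$.
\end{itemize}
Regular parameters form a dense open semialgebraic set, invariant under translations of $\rr^d$. If $q$ is regular and $\phi(q')=\phi(q)$, then $q'$ has the same families, reordered by a permutation $\pi$ with $k_{\pi(i)}=k_i$ and $L_i\subseteq L_{\pi(i)}$ for all $i$. This forces $\pi\in G$. So on regular parameters $\phi$ is a covering, with group $\Gamma$, of an open subset of $X$.

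\subsection{Densities in generic position}

Let $\cP$ be the space of functions
\[
\nu(u)=P\Bigl(\frac{u}{1+|u|_1}\Bigr)(1+|u|_1)^{-d-1},\qquad P\text{ a polynomial}.
\]
Call $\nu$ \textbf{positive} if $P>0$ on the closed cross-polytope $O=\{|y|_1\le1\}$. The substitution $y=u/(1+|u|_1)$ turns $\nu\,du$ into $P\,dy$. Hence $\cP$ is dense in $L^1$, and its positive elements are dense among masses. Moreover,
\begin{equation}\label{eq:polytope}
\hat\nu(\phi(q))=\varepsilon\int_OP(y)\prod_{i,j}\sgn\bigl(\langle v_i,y\rangle-t_{ij}(1-|y|_1)\bigr)\,dy .
\end{equation}
Splitting $O$ into orthants, we see that this is a signed sum of integrals of $P$ over polytopes. It is therefore semialgebraic in $q$.

At regular parameters it is also $C^1$. Its derivative along a tangent vector $\xi$ is a sum of integrals of $\pm2\dot a\nu$ over the walls $\{a=0\}$, where $a=\langle v_i,\cdot\rangle-t_{ij}$ and $\dot a$ is the derivative of $a$ along $\xi$. The sign is constant on each facet of the arrangement.

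\begin{lemma}\label{lem:V}
There is a finite-dimensional subspace $V\subset\cP$ on which each of the following collections of functionals is linearly independent:
\begin{enumerate}
\item the evaluations $\nu\mapsto\hat\nu(x)$ at up to three colorings, distinct up to sign;
\item up to two such evaluations, and one derivative $\nu\mapsto d_q(\hat\nu\circ\phi)(\xi)$ with $q$ regular and $\xi\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to three $\pm1$-valued functions that are distinct up to sign are linearly independent. Indeed, $x_3=\alpha x_1+\beta x_2$ gives $|\alpha+\beta|=|\alpha-\beta|=1$, so $\alpha\beta=0$. The derivative is integration against a singular measure, which is nonzero because $\xi$ moves some wall. Thus a nontrivial combination of the functionals is integration of $P$ against a nonzero signed measure on $O$.

By \eqref{eq:polytope}, this measure is a sum of a bounded number of terms. Each term is the image, under an affine map, of a standard simplex of dimension $d$ or $d-1$ with an affine density. The moments of such a sum are polynomials in the coefficients of the maps and densities. By Hilbert's basis theorem, the moments up to some fixed degree generate the ideal of all moments. If they vanish, then all moments vanish and the measure is zero. Let $V$ correspond to the polynomials $P$ of at most that degree.
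\end{proof}

In particular, evaluation embeds $X$ in $V^*\setminus\{0\}$ as a compact symmetric semialgebraic set of dimension $M$. We use this structure to triangulate $Y$ and $X$.

Let $g$ be an odd semialgebraic map to $\rr^s$, defined on $X$ or on a compact symmetric semialgebraic subset. For $\theta\in V^s$ consider the perturbation $g+\hat\theta$. We say that a property holds for \textbf{generic} $\theta$ if it holds outside a semialgebraic subset of $V^s$ of smaller dimension.

\begin{lemma}\label{lem:generic}
Let $\mathcal S$ be a semialgebraic family of collections of $r$ functionals as in Lemma~\ref{lem:V}, with derivatives taken only where $g\circ\phi$ is $C^1$. For generic $\theta$, the members of $\mathcal S$ whose functionals vanish on all coordinates of $g+\hat\theta$ form a set of dimension at most $\dim\mathcal S-rs$.
\end{lemma}

\begin{proof}
For each member, these conditions define an affine subspace of $V^s$ of codimension $rs$. The incidence set thus has dimension $\dim\mathcal S+\dim V^s-rs$. Project it to $V^s$ and take a generic fiber.
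\end{proof}

\subsection{Exchanging one coordinate at a time}

Call a compact symmetric set $Z\subseteq X$ \textbf{independent} if the only odd finite signed measure $\lambda$ on $Z$ satisfying
\begin{equation}\label{eq:relation}
\int_Zx(u)\,d\lambda(x)=0\quad\text{for almost every }u\in\rr^d
\end{equation}
is $\lambda=0$. Here odd means that $\lambda(-S)=-\lambda(S)$. By the Hahn--Banach and Riesz theorems, on an independent set every odd continuous function is a uniform limit of functions $\hat\nu$ with $\nu\in\cP$.

\begin{lemma}\label{lem:exchange}
Let $X'\subseteq X$ be compact, symmetric and semialgebraic. Suppose that for every odd semialgebraic $g\colon X'\to\rr^s$, the zero set of $g+\hat\theta$ is independent for generic $\theta$. If there is an odd map $f=(f_0,\dots,f_s)\colon X'\to\rr^{s+1}\setminus\{0\}$, then there is one of the form $(\hat\nu_0,\dots,\hat\nu_s)$ with $\nu_j\in\cP$. If $f_0=\hat\mu$ for a mass $\mu$, all the $\nu_j$ can be taken positive.
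\end{lemma}

\begin{proof}
Small uniform perturbations of $f$ have no zeros. We may therefore assume that $f$ is semialgebraic and, in the last case, that $\mu$ is a positive element of $\cP$.

Choose a coordinate $f_j$ that is not yet of the form $\hat\nu$. Perturb the other $s$ coordinates by a small generic $\theta$. Those of the form $\hat\nu$ keep this form, and $\mu$ stays positive. Their common zero set $Z$ is now independent, and $f_j$ has no zero on $Z$. So some $\hat\nu$ with $\nu\in\cP$ has no zero on $Z$. Replacing $f_j$ by $\hat\nu$ leaves the map nowhere zero.

Repeat this for each coordinate. At the end, if $\nu_0$ is positive, add a large multiple of it to the other densities. This does not change the common zero set.
\end{proof}

The next two lemmas supply the hypotheses. In both we assume that
\begin{equation}\label{eq:range}
n\ge2\text{ and }M\ge3,\qquad\text{or}\qquad n=1\text{ and }l_1,k_1\ge2.
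\end{equation}

\begin{lemma}\label{lem:curve}
For every odd semialgebraic $g\colon X\to\rr^{M-1}$ and generic $\theta$, the zero set $Z$ of $g+\hat\theta$ is independent.
\end{lemma}

\begin{lemma}\label{lem:positive}
If there is an odd map $X\to S^{M-1}$, then there are a mass $\mu$ and an odd map $g\colon X\to\rr^{M-1}$ such that $(\hat\mu,g)$ has no zero.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there is an odd map $X\to S^{M-1}$. Under \eqref{eq:range}, Lemmas~\ref{lem:exchange}--\ref{lem:positive} give $M$ masses with no common bisector.

If $n=1$ and $l_1=1$ or $k_1=1$, the usual parametrizations of necklace splittings and of halfspaces are odd maps $S^M\to X$. So these cases are excluded by the Borsuk--Ulam theorem. The only case left is $n=M=2$, with one hyperplane in each of two fixed directions. There two suitable parallel segments, transversal to both hyperplanes, cannot be bisected \cite{KRS,HS}. By compactness, a slight thickening turns them into masses with the same property.
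\end{proof}

\subsection{Generic curves are independent}

\begin{proof}[Proof of Lemma~\ref{lem:curve}]
We apply Lemma~\ref{lem:generic} finitely many times with $s=M-1$. Let $Q^\circ$ be the dense open set of regular parameters near which $g\circ\phi$ is $C^1$. The set $\tilde Z=\phi^{-1}(Z)$ has dimension at most one, and $\tilde Z\setminus Q^\circ$ is finite. So, apart from finitely many points, $\tilde Z$ is a smooth curve in $Q^\circ$. In all dimension counts below, $q$, $q'$ and $q''$ give colorings that are distinct up to sign.

Let $\lambda$ be an odd measure on $Z$ satisfying \eqref{eq:relation}. We show first that its support is finite, and then that it is zero.

\medskip
\textbf{Step 1. The support is finite when $n=1$.}
The pairs $(q,q')$ with a common finite hyperplane form a set of dimension $2M-l_1\le2(M-1)$. Only finitely many of them lie in $\tilde Z^2$. Thus all but finitely many points of $Z$ have as a neighborhood a short arc of regular colorings $x$, each of which shares walls with no coloring of $Z$ other than $\pm x$.

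View normalized affine functions as points of $S^d$. For $t_1<\dots<t_j$,
\[
\prod_{p=1}^j\sgn(t-t_p)=\sum_{p=1}^j(-1)^{j-p}\sgn(t-t_p)+\frac{1+(-1)^j}2 .
\]
Hence $x=\int\sgn a\;d\sigma_x(a)$ for an odd measure $\sigma_x$ on $S^d$. It has atoms of weight $\pm\frac12$ at the functions defining the walls of $x$, and possibly at the constants $\pm1$. By \eqref{eq:relation}, the hemispherical transform of $\sigma=\int\sigma_x\,d\lambda(x)$ vanishes almost everywhere. This transform is injective on odd finite measures \cite{Ru}, so $\sigma=0$.

Let $S$ be a compact subset of one of the arcs above, and let $E\subset S^d$ consist of the continuously chosen equations of the first walls of its members. Then $\sigma_x(E)$ is a constant $\pm\frac12$ on $S$, its negative on $-S$, and zero elsewhere on $Z$. So $0=\sigma(E)=\pm\lambda(S)$, and $\lambda$ vanishes on the arc.

\medskip
\textbf{Step 2. The support is finite when $n\ge2$.}
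Let $q$ be a point of the smooth curve, with unit tangent $\xi$. Put $a=\langle v_1,\cdot\rangle-t_{11}$ and $b=\langle v_2,\cdot\rangle-t_{21}$. For $c$ in the $(d-2)$-flat $\{a=b=0\}$, put $\eta=\dot b(c)v_1-\dot a(c)v_2$. Call $(c,q)$ \emph{bad} if one of the following holds:
\begin{enumerate}
\item $c$ lies on a third hyperplane of $q$;
\item $\dot a(c)\dot b(c)=0$;
\item $c$ lies on two hyperplanes of some $q'\in\tilde Z$;
\item $c$ lies on a hyperplane of some $q'\in\tilde Z$, and $\eta$ is a multiple of its normal.
\end{enumerate}
We count these configurations before imposing the equations of $\tilde Z$, with $\xi$ an arbitrary unit vector. Requiring a hyperplane to contain $c$ determines its offset. The map $\xi\mapsto(\dot a(c),\dot b(c))$ is onto $\rr^2$, so (2) and (4) confine $\xi$ to a set of dimension at most $M-2$. We obtain:
\[
\begin{array}{c|c|c|c}
&\text{variables}&\text{dimension at most}&\text{number }r\text{ of functionals}\\\hline
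(1)&c,q&d+M-3&1\\
(2)&c,q,\xi&d+2M-4&2\\
(3)&c,q,q'&d+2M-4&2\\
(4)&c,q,q',\xi&d+3M-5&3
\end{array}
\]
In each row, subtracting $r(M-1)$ leaves $d-2$. So the bad pairs form a set of dimension at most $d-2$, and for all but finitely many $q$ some $(c,q)$ is not bad. Fix such a pair. We claim that $\phi(q)\notin\supp\lambda$.

Parametrize $Z$ near $\phi(q)=x_0$ by $x_\tau$, $|\tau|<\delta$, with $\delta$ small. Since (2) fails, for $u$ near $c$ the equations $a_\tau(u)=0$ and $b_\tau(u)=0$ have unique smooth solutions $\tau=\alpha(u)$ and $\tau=\beta(u)$. Their gradients at $c$ are $-v_1/\dot a(c)$ and $-v_2/\dot b(c)$. Thus $\alpha,\beta$ are part of a local coordinate system, and the hypersurface $\{\alpha=\beta\}$ has normal $\eta$ at $c$. Since (1) fails, near $c$ the two arcs $\pm x_\tau$ contribute to \eqref{eq:relation} the function
\[
\Psi(u)=\pm2\int_{-\delta}^{\delta}\sgn(\alpha(u)-\tau)\sgn(\beta(u)-\tau)\,d\lambda(\tau).
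\]

The rest of $Z$ is compact, and (3) and (4) fail. So there are a ball $B$ around $c$ and a closed symmetric cone $\Lambda\not\ni\eta$ such that each remaining coloring has at most one wall meeting $B$, and the normal of that wall lies in $\Lambda$. On $B$, therefore, $-\Psi$ agrees with a bounded superposition of constants and of functions $\sgn(\langle v,\cdot\rangle-t)$ with $v\in\Lambda$. The Fourier transform of this superposition is supported in $\Lambda$, so its wave front set lies in $\rr^d\times\Lambda$ \cite[Lemma 8.1.7]{Ho}. Hence $(c,\eta)$ is not in the wave front set of $\Psi$, nor in that of $\partial_\alpha\partial_\beta\Psi$.

On the other hand, $\partial_\alpha\partial_\beta\Psi$ is a measure carried by $\{\alpha=\beta\}$. It is $\pm8$ times the product of $\lambda$ with Lebesgue measure in the remaining $d-2$ coordinates. A measure carried by a smooth hypersurface has the conormal in its wave front set at each point of its support. Indeed, after flattening the hypersurface and multiplying by a cutoff with nonzero integral against the measure, the Fourier transform is a nonzero constant along the conormal line. So $c$ is outside the support of this measure, which proves the claim.

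\medskip
\textbf{Step 3. There are no finite relations.}
Suppose that $\sum c_xx=0$, where the sum is over a nonempty finite set of colorings in $Z$, distinct up to sign, and all $c_x\ne0$. Comparing the two sides of a wall $h$ of one of them, we see that $h$ is a wall of another one.

Assume that a regular $x=\phi(q)$ occurs. If $n=1$, a \emph{feature} of $x$ is a wall. If $n\ge2$, a feature is a pair $(h,h\cap h')$, where $h,h'$ are nonparallel walls of $x$. Another coloring \emph{shares} this pair if its walls include $h$ and a second hyperplane through $h\cap h'$. Every feature is shared by another coloring of the relation. For $n\ge2$ this holds because the jumps across $h$ satisfy a linear relation on $h$, and the jump of $x$ changes sign across $h\cap h'$.

If $n=1$, choose two walls of $x$. If $n\ge2$ and $K\ge3$, choose two features with the same $h$, taking $h$ from a smallest family. Given $q$, sharing one chosen feature imposes at least two independent conditions on $q'$, and sharing both imposes at least three. For $n=1$ these conditions fix the direction and one or two offsets; for $n\ge2$ they fix two or three offsets. So either a pair $(q,q')\in\tilde Z^2$ lies in a family of dimension at most $2M-3$, or a triple $(q,q',q'')\in\tilde Z^3$ lies in a family of dimension at most $3M-4$. Lemma~\ref{lem:generic} excludes both.

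If $n=K=2$, we may assume that $l_2\ge2$, and we take $h$ in the second family. Sharing the feature makes $v_2$ parallel to one of the directions of $q'$, which is at least one condition on $(q,q')$. It also fixes both offsets of $q'$. Again the dimension is at most $2M-3$, which is excluded.

Thus no coloring in the relation is regular. The nonregular parameters form a translation-invariant set of dimension at most $M-1$. Those with a given hyperplane in a given position of the list have dimension at most $M-2$, since their translates in the normal direction are disjoint. So nonregular pairs with a common wall have dimension at most $2M-3$, and none lies in $\tilde Z^2$. The colorings in the relation therefore have no walls. This leaves a single constant coloring, a contradiction.
\end{proof}

\subsection{From signed densities to masses}

\begin{proof}[Proof of Lemma~\ref{lem:positive}]
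Let $f\colon X\to S^{M-1}$ be odd. It suffices to find a compact set $A\subset X$ such that:
\begin{itemize}
\item $H^{M-1}(A;\zz)=0$;
\item $W=A\cap(-A)$ is a polyhedron of dimension at most $M-1$;
\item every neighborhood of $W$ contains the zero set of $\hat\mu$ for some mass $\mu$.
\end{itemize}
Indeed, $e^M=0$ on $\rr\pp^{M-1}$. By the Gysin sequence, $e^{M-1}$ is there the transfer of a class $\iota\in H^{M-1}(S^{M-1};\zz)$. So on $W/\pm$ the class $e^{M-1}$ is the transfer of $f^*\iota|_W$, which is zero because $W\subseteq A$. Hence there is an odd map $W\to S^{M-2}$. Extend it to an odd map $g\colon X\to\rr^{M-1}$, and choose $\mu$ for the neighborhood $\{g\ne0\}$.

We use the following observation. Fix a probability measure with positive density on $\rr$, an integer $j\ge1$, and a sign. Consider the $\pm1$-valued functions that begin with this sign, change sign at exactly $j$ points $z_1<\dots<z_j$, and have integral at most zero. In the coordinates given by the distribution function, they form the intersection of an open simplex with a closed halfspace whose boundary cuts the simplex. This set is homeomorphic to $C_j=[0,1)\times\rr^{j-1}$. Its compactly supported cohomology vanishes in all degrees, and so does that of any locally compact fiber bundle with fiber $C_j$.

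\medskip
\textbf{Case 1. $n=1$.}
Let $\mu$ be the standard Gaussian and $A=\{\hat\mu\le0\}$. After reparametrizing the offsets by the Gaussian distribution function, $\hat\mu$ is affine in them and independent of the direction. So $A$ and $W$ are polyhedra and $\dim W\le M-1$. Filter $A$ by the number of walls. The colorings with exactly $j\ge1$ walls form a bundle over $\pp(L_1)$ whose fiber is two copies of $C_j$. Thus $A$ has the cohomology of its lowest stratum, which is the point $-1$.

\medskip
\textbf{Case 2. $n\ge2$ and $K\ge3$.}
Choose a unit vector $\omega$ orthogonal to none of the $L_i$, and identify the line $\ell=\rr\omega$ with $\rr$. Put $\kappa_i=\langle v_i,\omega\rangle$. Let $T\subset X$ be the image of the parameters that have a hyperplane containing $\ell$. It is compact and symmetric, and $\dim T\le M-2$. For $x\notin T$, the restriction $x|_\ell$ is well defined and depends continuously on $x$. Let $\mu_0$ be the measure on $\ell$ with density $\frac12(1+|z|)^{-2}$, and set
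\[
A=T\cup\{x\notin T:\hat\mu_0(x)\le0\}.
\]
This set is compact and semialgebraic, and $W=T\cup\{\hat\mu_0=0\}$ has dimension at most $M-1$. If $\mu$ is the convolution of $\mu_0$ with the uniform probability measure on a shrinking ball, then $\hat\mu\to\hat\mu_0$ uniformly on compact subsets of $X\setminus T$. This gives the third property.

Let $A_j$ be the closed set formed by $T$ and the colorings of $A\setminus T$ with at most $j$ sign changes on $\ell$. We claim that for $j\ge1$ the stratum $A_j\setminus A_{j-1}$ is a disjoint union of two products with $C_j$, one for each initial sign.

Given $z=(z_1<\dots<z_j)$, let $\chi_z$ be the homeomorphism of $\rr$ that sends $p$ to $z_p$ for $p=1,\dots,j$, is affine between these points, and has slope one outside $[1,j]$. Let it act on $Q$ by
\[
t_{ip}\longmapsto\kappa_i\,\chi_z(t_{ip}/\kappa_i),
\]
leaving $t_{ip}$ unchanged if it is infinite or if $\kappa_i=0$. This translates each hyperplane so that its intersection with $\ell$ moves by $\chi_z$. The offset changes by at most $|\kappa_i|\sup|\chi_z-\mathrm{id}|$, so the action and its inverse are jointly continuous in $z$ and $q$. The action comes from a bijection of oriented hyperplanes that commutes with reversal of orientation, so it descends to $X$. It preserves $T$ and replaces $x|_\ell$ by $x|_\ell\circ\chi_z^{-1}$. Applying it to the colorings with sign changes exactly at $1,\dots,j$ gives the claimed product structure.

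It follows that $H^*(A)=H^*(A_0)$. If $x|_\ell$ is constant, each hyperplane of a parameter for $x$ misses $\ell$ or meets it at the same point as another one. We check that this is at least two conditions on the parameter. If all $\kappa_i\ne0$, there are two conditions on the offsets, since $K\ge3$. If exactly one $\kappa_i$ vanishes, this is one condition, and the offsets of another family give a second. If two of the $\kappa_i$ vanish, these are two conditions. Thus $\dim A_0\le M-2$ and $H^{M-1}(A)=0$.

\medskip
\textbf{Case 3. $n=K=2$.}
Assume that $l_1\le l_2$, so $l_2\ge2$. Let $E_i$ be the space of affine functions with gradient in $L_i$, and let $E_0=E_1\cap E_2$. The colorings are $\sgn(ab)$ with $a\in E_1$ and $b\in E_2$ nonzero. Since $\dim E_1\le\dim E_2$, we can choose an inner product on affine functions with $E_1\cap E_2^\perp=0$. The corresponding rotation-invariant probability measure on $\rr\pp^d\supset\rr^d$ is a mass $\mu$ with
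\begin{equation}\label{eq:angle}
\hat\mu(\sgn(ab))=1-\tfrac2\pi\angle(a,b).
\end{equation}
Let $A=\{\hat\mu\le0\}$. Then $W$ is semialgebraic of dimension $M-1$.

Let $\tilde A$ be the space of pairs of unit vectors $(a,b)\in E_1\times E_2$ with $\langle a,b\rangle\le0$, modulo $(a,b)\sim(-a,-b)$. It is a bundle of hemispheres over $\pp(E_1)$. Its subspace $\tilde A_0$, where $a,b\in E_0$, is a bundle of hemispheres over $\pp(E_0)$. The map $\tilde A\to A$ makes identifications only within $\tilde A_0$. The image of $\tilde A_0$ is contractible: open the angle between $a$ and $b$ symmetrically until $b=-a$. Hence
\[
H^{M-1}(A)=H^{M-1}(\tilde A,\tilde A_0)=H^{M-1}(\pp(E_1),\pp(E_0)).
\]
This group is zero because $\dim\pp(E_1)=l_1\le M-2$.
\end{proof}

\section{The numerical conditions}\label{sec:numerical}

Triangulate $Y$ so that the nonregular locus, and the other subsets named below, are unions of open simplices. Let $[Y]_2$ be the sum of all $M$-simplices modulo $2$. We write $Y_i\subset Y$ and $N_i$ for the space and the number attached to $\cD_i$.

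\subsection{The parity count}

The next lemma is the cohomological form of the count in \cite{HS}.

\begin{lemma}\label{lem:count}
The chain $[Y]_2$ is a cycle, and $\langle w^M,[Y]_2\rangle\equiv N\pmod2$.
\end{lemma}

\begin{proof}
A repeated pair has $m_i\ge2$, so $\Gamma$ acts freely on $Q/\pm$ outside a set of codimension at least two. The chain $[Y]_2$ is the image of the fundamental chain of the quotient, and its boundary comes from the facets of the simplices $\Delta^{k_i}$. On a facet $t_{ij}=t_{i,j+1}$ two hyperplanes cancel, so the image has dimension at most $M-2$. The facets $t_{i1}=-\infty$ and $t_{ik_i}=\infty$ are matched by moving that hyperplane to the other end. This matching commutes with $\Gamma$, fixes no generic orbit, and preserves the image in $Y$. So these facets cancel modulo $2$.

Take $M$ generic points of $\rr^d$. By a dimension count, a parameter whose hyperplanes cover them lies over the interior of an $M$-simplex and covers each point once. Also, its $i$-th family covers exactly $m_i$ points and uses all its hyperplanes. Conversely, a partition of $m_i$ of the points into $k_i$ blocks determines the family: the differences within blocks give $l_i-1$ independent linear conditions on $v_i$. So exactly $N$ points of $Y$ arise.

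Let $\mu_1,\dots,\mu_M$ be uniform on small balls around the points. By compactness, a bisecting coloring is close to one of these $N$. Each ball is then cut by a single wall, which must pass through its center. Thus the section $(\hat\mu_1,\dots,\hat\mu_M)$ has exactly $N$ zeros on $Y$. They are transversal, by the independence of the linear conditions above. Their number modulo $2$ is $\langle w^M,[Y]_2\rangle$.
\end{proof}

\subsection{Orientations and boundaries}

The class $e^M$ is the Bockstein of $w^{M-1}$ for the sequence $\cZ_M\xrightarrow{2}\cZ_M\to\zz/2$. It is enough to see this on $\rr\pp^\infty$, where $e^M$ is nonzero of order two and $w^{M-1}$ is the only nonzero class of its degree. Consequently, if $z$ is an $M$-chain with coefficients in $\cZ_M$ and $\partial z=2ry$ with $r\ge1$, then
\begin{equation}\label{eq:bockstein}
\langle e^M,z\rangle\equiv r\,\langle w^{M-1},y\rangle\pmod{2r}.
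\end{equation}
In particular $e^M\ne0$ if $\langle w^{M-1},y\rangle=1$.

Orient $Q$ by $\varepsilon^M$ times the product orientation. This makes $Q/\pm$ a chain with coefficients in $\cZ_M$. The $i$-th flip, and a transposition of two pairs equal to $(L_i,k_i)$, multiply the orientation by
\begin{equation}\label{eq:signs}
(-1)^{k_iM+l_i+k_i(k_i+1)/2}\qquad\text{and}\qquad(-1)^{m_i},
\end{equation}
respectively. Call $\cD$ \textbf{orientable} if $\Gamma$ preserves the orientation. In that case $Q/\pm$ pushes forward to $|\Gamma|\,[Y]$, where $[Y]$ is a chain with coefficient $\pm1$ on each $M$-simplex.

Let $r_i$ be one plus the number of occurrences of $(L_i,k_i-1)$ in $\cD$. Let $I$ contain one index for each distinct pair $(L_i,k_i)$ that satisfies all of
\begin{equation}\label{eq:I}
k_i\equiv M\pmod 2,\qquad (k_i\ge2\text{ or }l_i=1),\qquad(r_i=1\text{ or }m_i\text{ is odd}).
\end{equation}

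\begin{lemma}\label{lem:boundary}
If $\cD$ is orientable, then $\partial[Y]=\sum_{i\in I}2r_iy_i$, where $y_i$ is the sum of the $(M-1)$-simplices of $Y_i$ with suitable signs. Different $y_i$ have no simplex in common.
\end{lemma}

\begin{proof}
As before, only the facets at infinity matter. If $k_i=1$ and $l_i\ge2$, their image $Y_i$ has dimension at most $M-2$. Otherwise both facets of the $i$-th family are copies of the parameter space $Q_i$ of $\cD_i$, which we also orient using $\varepsilon^M$.

The facets $t_1=-\infty$ and $t_k=\infty$ of $\Delta^k$ have boundary signs $-1$ and $(-1)^{k-1}$. Deleting a hyperplane with offset $+\infty$ changes $\varepsilon$, which gives a further factor $(-1)^M$. So the two facets cancel if $k_i\not\equiv M$, and give $\pm2Q_i$ if $k_i\equiv M\pmod2$.

Assume the latter, and let $\Gamma_i$ be the group of $\cD_i$. Lowering $k_i$ changes the first exponent in \eqref{eq:signs} by the even number $M+k_i$, so all flips preserve the orientation of $Q_i$. New transpositions appear only if $r_i\ge2$, and their sign is $(-1)^{m_i-1}$. If one of them reverses the orientation, $Q_i/\pm$ pushes forward to zero. Otherwise it pushes forward to $\pm|\Gamma_i|\,y_i$. If $(L_i,k_i)$ occurs $n_i$ times in $\cD$, these occurrences contribute equally, because $\cD$ is orientable. The formula follows from $n_i|\Gamma_i|/|\Gamma|=r_i$.

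Finally, a generic coloring of $\cD_i$ determines $\cD_i$ up to order. Each class of parallel walls gives a number $k$, and the corresponding subspace is the smallest $L_j$ containing its normal. So $\dim(Y_i\cap Y_j)<M-1$ for different $i,j\in I$.
\end{proof}

Suppose that $\cD$ is orientable and $I\neq\emptyset$, and put $r=\gcd_{i\in I}r_i$. Lemmas~\ref{lem:count} and~\ref{lem:boundary}, together with \eqref{eq:bockstein}, give
\begin{equation}\label{eq:value}
\langle e^M,[Y]\rangle\equiv\sum_{i\in I}r_iN_i\pmod{2r},\qquad N\equiv\sum_{i\in I}r_iN_i\pmod2.
\end{equation}

\subsection{Sufficiency of the conditions}

By Theorem~\ref{thm:main} we need to show that $e^M\ne0$. In case (a) this follows from Lemma~\ref{lem:count}.

In case (b), $m_i$ is odd and all other $m_j$ are even. So $M$ is odd and all transpositions in $G$ preserve the orientation. A pair of $\cD$ with $l\ge2$ has either $k=1$ and $l$ even, or $k\equiv2,3\pmod4$ and $l$ odd. In each case its flip has sign $+1$ in \eqref{eq:signs}. Thus $\cD$ is orientable, and \eqref{eq:I} gives $I=\{i\}$. By \eqref{eq:value}, $\langle e^M,[Y]\rangle\equiv r_i\not\equiv0\pmod{2r_i}$. Since $r_i$ is even, so is $N$.

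\subsection{Necessity of the conditions}

Let $\cD$ be tame and bisecting, with $N$ even. Then $e^M\ne0$ by Theorem~\ref{thm:main}. We must prove (b).

Remove from $\prod\mathbb S_i$ the sets of the following two kinds. We check that each is empty or has codimension at least two.
\begin{itemize}
\item The set where $v_i=\pm v_j$, for $i\neq j$. If nonempty, it has codimension $\dim(L_i+L_j)-1$. Were this at most one, one of the two subspaces would contain the other and have dimension at most two.
\item The set where $v_i\in L_{\pi(i)}$ for all $i$, for a permutation $\pi\notin G$ with $k_{\pi(i)}=k_i$ for all $i$. If nonempty, it has codimension $\sum_i(l_i-\dim(L_i\cap L_{\pi(i)}))\ge1$. Suppose that this equals one, with the nonzero term at $i$. Following the cycle of $i$ gives $L_{\pi(i)}\subseteq L_{\pi^2(i)}\subseteq\dots\subseteq L_i$. So $L_{\pi(i)}$ has codimension one in $L_i$, contrary to tameness.
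\end{itemize}
The remaining set of directions is therefore connected. Let $U\subset Y$ be the image of the parameters with these directions and with $K$ distinct finite hyperplanes. Over $U$ the fibers of $Q/\pm\to Y$ are free $\Gamma$-orbits. Hence $U$ is a connected $M$-manifold, open in $Y$, and its complement has smaller dimension.

It follows that $H^M(Y;\cZ_M)$ is a quotient of $H^M_c(U;\cZ_M)$. The latter group is generated by the cochain dual to one simplex. It is $\zz$ if $\cD$ is orientable and $\zz/2$ otherwise. In the second case Lemma~\ref{lem:count} would give $e^M=0$, so $\cD$ is orientable.

Evaluation on $[Y]$ now identifies $H^M(Y;\cZ_M)$ with $\zz$ modulo the greatest common divisor of the coefficients of $\partial[Y]$. As $e^M$ is a nonzero torsion class, $I\ne\emptyset$ and the group is $\zz/2r$. By \eqref{eq:value}, $\sum(r_j/r)N_j$ is odd, and $r$ is even because $N$ is. So \emph{$r_j$ is even for every $j\in I$, and $N_i$ is odd for some $i\in I$.} Fix this $i$. Then $k_i\ge2$, $l_i\ge3$, and $m_i$ is odd by \eqref{eq:I}.

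Let $p$ run over the distinct pairs of $\cD_i$, with parameters $m_p,k_p$ and multiplicities $n_p$. Then
\[
N_i=\frac{(M-1)!}{\prod_p(n_pm_p)!}\;\prod_p\frac{(n_pm_p)!}{n_p!\,(m_p!)^{n_p}}\,S(m_p,k_p)^{n_p}
\]
is a product of integers, so every factor is odd. We also use the standard congruence, recalled in \cite{HS},
\[
S(l+k-1,k)\equiv\binom{l-1+\lfloor(k-1)/2\rfloor}{l-1}\pmod2 .
\]

Suppose that $M$ is even. Then $k_i$ and $l_i$ are even, and orientability gives $4\mid k_i$. The numbers $l_i-1$ and $(k_i-2)/2$ are both odd, so $S(m_i-1,k_i-1)$ is even, a contradiction. Hence $M$, $k_i$ and $l_i$ are odd, and orientability gives $k_i\equiv3\pmod4$.

Since the multinomial coefficient is odd, at most one $n_pm_p$ is odd. Their sum $M-1$ is even, so none is. By orientability, a pair with odd $m_p$ has $n_p=1$. Therefore every pair of $\cD_i$ has even $m_p$, and $i$ is the only index of $\cD$ with odd $m_i$.

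As $r_i\ge2$, each pair of $\cD_i$ occurs in $\cD$ with an index $j\ne i$. It is even if $l_j=1$ or $k_j=1$, so assume that $l_j,k_j\ge2$. Suppose that $k_j$ is odd. The pair $(L_j,k_j-1)$ then has odd $m$ and even $k$, so it does not occur in $\cD$. Thus $r_j=1$ and $j$ satisfies \eqref{eq:I}, although all such indices have even $r_j$. Hence $k_j$ is even and $l_j$ is odd, and orientability gives $k_j\equiv2\pmod4$. This proves (b) and completes the proof of Theorem~\ref{thm:numerical}. \qed

\subsection{A pattern that is not tame}

\begin{proof}[Proof of Proposition~\ref{prop:seven}]
Here $L_1=L_2=\rr^2$, $(k_1,k_2)=(2,3)$ and $M=7$. Both flips have sign $-1$ in \eqref{eq:signs}. Multiply the orientation of $Q$ by $\sgn\det(v_1,v_2)$. The resulting chain is invariant under both flips, so it pushes forward to $4z$ for a chain $z$ on $Y$. We compute $\partial(4z)$.

The facets at infinity of the first family cancel. Those of the second give twice the parameter space of the pattern with $(k_1,k_2)=(2,2)$, with the same weight. Its flips and its transposition reverse both the orientation and the determinant. So all eight symmetries preserve the chain, and the contribution is $16y'$, where $y'$ reduces to the cycle of Lemma~\ref{lem:count} for that pattern.

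The hypersurfaces $v_2=v_1$ and $v_2=-v_1$ each appear in the boundary with multiplicity two, and a flip exchanges them. Sorting the offsets maps the first one to the parameter space of five parallel lines. The degree is the number of even $(2,3)$-shuffles minus the number of odd ones, which is $6-4=2$. The flip of that parameter space has sign $(-1)^{35+2+15}=1$, so the space covers its image with degree two. The contribution is $16y''$, where $y''$ reduces to the cycle of Lemma~\ref{lem:count} for five parallel lines.

Thus $\partial z=4(y'+y'')$, and
\[
\langle w^6,y'+y''\rangle\equiv\tfrac12\tbinom63S(3,2)^2+S(6,5)=90+15\equiv1\pmod 2.
\]
By \eqref{eq:bockstein}, $e^7\ne0$.
\end{proof}

\section{Two hyperplanes and projective spaces}\label{sec:two}

Let $X$ be the space of colorings $\sgn(ab)$, where $a,b\in S^d$ are normalized affine functions. Write
\[
a=p\cos\vartheta+p'\sin\vartheta,\qquad b=p\cos\vartheta-p'\sin\vartheta,
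\]
with $p,p'$ orthonormal and $0\le\vartheta\le\pi/2$. The coloring is constant at the two ends of this interval. In between, it determines and is determined by $(\rr p,\rr p',\vartheta)$, and its negative corresponds to $(\rr p',\rr p,\pi/2-\vartheta)$.

So $X$ is the suspension of the $(2d-1)$-manifold $F$ of ordered pairs of orthogonal lines in $\rr^{d+1}$, with the involution that exchanges the lines. We identify $F$ with the equator $\{a\perp b\}$. This is the zero set of $\hat\mu$ for the mass $\mu$ in \eqref{eq:angle}.

The manifold $F$ is an equivariant deformation retract of the space of ordered pairs of distinct points of $\rr\pp^d$. Haefliger's theorem \cite{Ha} says that, for $2m\ge3(d+1)$, a closed smooth $d$-manifold embeds smoothly in $\rr^m$ if and only if its space of ordered pairs of distinct points has an equivariant map to $S^{m-1}$. Thus $\rr\pp^d$ embeds in $\rr^m$ exactly when there is an odd map $F\to S^{m-1}$.

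\begin{proof}[Proof of Theorem~\ref{thm:two}]
Suppose that some $m+1$ masses have no common bisector. They give an odd map $X\to S^m$, which sends the poles to antipodal points. Its adjoint is an equivariant map from $F$ to the space of paths $\gamma\colon[-1,1]\to S^m$ between these points, with the involution $\gamma(t)\mapsto-\gamma(-t)$. The meridians form an invariant copy of $S^{m-1}$ with the antipodal action. Its inclusion is $(2m-3)$-connected, by Freudenthal's suspension theorem. The action on $F$ is free and $\dim F\le2m-3$, so we can deform the map equivariantly into $S^{m-1}$, one pair of cells at a time. Hence $\rr\pp^d$ embeds in $\rr^m$.

Conversely, suppose that there is an odd map $F\to S^{m-1}$. We verify the hypothesis of Lemma~\ref{lem:exchange} with $X'=F$ and $s=m-1$. For $x=\sgn(ab)\in F$, let $\Pi_x\subset\rr^{d+1}$ be the plane spanned by $a$ and $b$. The pairs $(x,x')$ with $\Pi_x\cap\Pi_{x'}\ne0$ form a set of dimension
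\[
(2d-1)+(d+1)=3d<2(m-1).
\]
By Lemma~\ref{lem:generic}, on a generic zero set $Z$ we have $\Pi_x\cap\Pi_{x'}=0$ whenever $x'\ne\pm x$.

Let $\lambda$ be an odd measure on $Z$ satisfying \eqref{eq:relation}. Put $\rho_x(\zeta)=\langle a,\zeta\rangle\langle b,\zeta\rangle$. By homogeneity, $\int\sgn\rho_x\,d\lambda(x)=0$ almost everywhere on $\rr^{d+1}$. The Fourier transform of $\sgn\rho_x$ is supported on $\Pi_x$. Away from the axes $\rr a$ and $\rr b$, it is a fixed nonzero multiple of $1/\rho_x$ times the area measure of $\Pi_x$. The union of these axes over $x\in Z$ is closed. On its complement, the $\lambda$-integral of these measures is a Radon measure, and it must be zero.

Take a compact set $S\subset Z$ disjoint from $-S$, and evaluate this Radon measure on
\[
\{\zeta\in\Pi_x:\ x\in S,\ |\zeta|\le2,\ \rho_x(\zeta)\ge1\}.
\]
This compact set avoids all the axes, and it meets $\Pi_x$ only for $x\in\pm S$. The value is a nonzero constant times $\lambda(S)-\lambda(-S)=2\lambda(S)$. Hence $\lambda=0$, and $Z$ is independent.

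Lemma~\ref{lem:exchange} now gives $\nu_1,\dots,\nu_m\in\cP$ such that $(\hat\mu,\hat\nu_1,\dots,\hat\nu_m)$ has no zero on $X$. Replace $\mu$ by a nearby positive element of $\cP$, and add a large multiple of it to each $\nu_j$. We obtain $m+1$ masses that no two hyperplanes bisect.
\end{proof}

\begin{thebibliography}{BBKK}

\bibitem[BPS]{BPS} L. Barba, A. Pilz and P. Schnider, \emph{Sharing a pizza: bisecting masses with two cuts}, arXiv:1904.02502.

\bibitem[BBKK]{BBKK} P. V. M. Blagojevi\'c, A. Dimitrijevi\'c Blagojevi\'c, R. Karasev and J. Kliem, \emph{More bisections by hyperplane arrangements}, Discrete Comput. Geom. 67 (2022); arXiv:1809.05364.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[Da]{Da} D. M. Davis, \emph{A strong non-immersion theorem for real projective spaces}, Ann. of Math. 120 (1984).

\bibitem[tD]{tD} T. tom Dieck, \emph{Transformation groups}, de Gruyter, 1987.

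\bibitem[Fr]{Fr} F. Frick, \emph{Counterexamples to the Ramos conjecture for two hyperplanes}, arXiv:2609.26723.

\bibitem[GL]{GL} J. Gonz\'alez and P. Landweber, \emph{Symmetric topological complexity of projective and lens spaces}, Algebr. Geom. Topol. 9 (2009).

\bibitem[Ha]{Ha} A. Haefliger, \emph{Plongements diff\'erentiables dans le domaine stable}, Comment. Math. Helv. 37 (1962/63).

\bibitem[HR]{HR} C. R. Hobby and J. R. Rice, \emph{A moment problem in $L_1$ approximation}, Proc. Amer. Math. Soc. 16 (1965).

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem[HK]{HK} A. Hubard and R. Karasev, \emph{Bisecting measures with hyperplane arrangements}, Math. Proc. Cambridge Philos. Soc. 169 (2020); arXiv:1803.02842.

\bibitem[HS]{HS} A. Hubard and P. Sober\'on, \emph{Bisecting masses with families of parallel hyperplanes}, arXiv:2404.14320.

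\bibitem[KRS]{KRS} R. Karasev, E. Rold\'an-Pensado and P. Sober\'on, \emph{Measure partitions using hyperplanes with fixed directions}, Israel J. Math. 212 (2016).

\bibitem[RS]{RS} E. Rold\'an-Pensado and P. Sober\'on, \emph{A survey of mass partitions}, Bull. Amer. Math. Soc. 59 (2022), 227--267.

\bibitem[Ru]{Ru} B. Rubin, \emph{Inversion and characterization of the hemispherical transform}, J. Anal. Math. 77 (1999), 105--128.

\bibitem[SS]{SS} N. Sadovek and P. Sober\'on, \emph{Bisections of mass assignments by parallel hyperplanes}, arXiv:2412.04058.

\bibitem[So]{So} P. Sober\'on, \emph{Four hyperplanes do not always equipartition a mass in $\rr^4$}, arXiv:2608.23312.

\bibitem[ST]{ST} P. Sober\'on and Y. Takahashi, \emph{Lifting methods in mass partition problems}, Int. Math. Res. Not. IMRN (2023).

\end{thebibliography}

\end{document}
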